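\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\be}{\mathbf e}
\newcommand{\Oi}{\mathcal O}
\newcommand{\Wi}{\mathcal W}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Ai}{\mathcal A}
\newcommand{\hmu}{\widehat\mu_N}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

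\begin{document}

\title{Biased random walk conditioned on survival among Bernoulli obstacles: the microscopic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the annealed law of a random walk on $\Z^d$, $d\ge2$, with a nonzero subcritical bias, conditioned to avoid Bernoulli obstacles up to time $N$. Ding, Fukushima, Sun and Xu proved that the walk fills a ball of radius of order $N^{1/(d+2)}$, and asked what happens on the microscopic scale. We prove that the obstacles form a wall, orthogonal to the bias, at a distance of order one from the starting point. In every local limit, the walk is the Doob transform by a harmonic function with an explicit slope at infinity, its later returns form a random interlacement, and the obstacles satisfy explicit Gibbs equations. On every time scale between $1$ and $N^{2/(d+2)}$, the walk converges to a three-dimensional Bessel process in the direction of the bias and to a Brownian motion in the other directions. This scaling limit holds along the full sequence. We do not prove that the local limit is unique.
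\end{abstract}

\section{Introduction}
\subsection{Model and main results}

Let $S=(S_n)_{n\ge0}$ be the simple random walk on $\Z^d$, $d\ge2$, with transition operator $P$. Its law is $\bP_x$ when it starts at $x$, and $\bP=\bP_0$. Under $\P$, the sites of $\Z^d$ are independently open with probability $p\in(0,1)$, and the other sites form the set $\Oi$ of obstacles. We write $\tau_A=\min\{n\ge0: S_n\in A\}$, $\tau_A^+=\min\{n\ge1: S_n\in A\}$ and $S_{[m,n]}=\{S_m,\dots,S_n\}$. The set of sites at Euclidean distance less than $r$ from $x\in\R^d$ is $B(x;r)$. For any measure $\mu$, we write $\mu[F:A]$ for the integral of $F$ over $A$.

\begin{definition}
For $h\in\R^d$, let $Z_N=\E\otimes\bE[e^{\ip h{S_N}}:\tau_\Oi>N]$. The annealed law with bias $h$ is
\[
\mu_N^h(\,\cdot\,)=Z_N^{-1}\,\E\otimes\bE\big[e^{\ip h{S_N}}:\tau_\Oi>N,\ (S,\Oi)\in\cdot\,\big].
\]
\end{definition}

Two quantities govern this law on large scales. The first is the radius $\varrho_N=\varrho_1N^{1/(d+2)}$ of the Euclidean ball that minimizes $N\lambda+\log(1/p)\,\mathrm{vol}$, where $\lambda$ is the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$. The second is the annealed Lyapunov norm $\beta$, which satisfies
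\begin{equation}\label{eq:beta}
\P\otimes\bP(\tau_\Oi>\tau_x)=\exp\{-\beta(x)+o(|x|)\}\qquad\text{as }|x|\to\infty;
\end{equation}
see \cite[(1.9)]{DFSX19}. Let $\beta^*(h)=\sup\{\ip hx:\beta(x)=1\}$. The walk is ballistic exactly when $\beta^*(h)\ge1$. \emph{Throughout the paper we assume $0<\beta^*(h)<1$}, and we put $\be=h/|h|$. Our starting point is the following result.

\begin{thmA}[{\cite[Theorem~1.5]{DFSX19}}]
For every $\epsilon>0$, with $\mu_N^h$-probability tending to one,
\[
B(\varrho_N\be;(1-\epsilon)\varrho_N)\subset S_{[0,N]}\subset B(\varrho_N\be;(1+\epsilon)\varrho_N)
\quad\text{and}\quad |S_N-2\varrho_N\be|\le\epsilon\varrho_N .
\]
\end{thmA}

Theorem~A puts the starting point on the boundary of the ball, but only up to an error $o(\varrho_N)$. It therefore gives no information on what the walk meets in its first steps. In dimension one, Povel \cite{Pov95} showed that the walk is repelled by a wall located at the first obstacle behind it. The corresponding question for $d\ge2$ is posed as an open problem in \cite[Remark~1.8]{DFSX19}. There, a wall has to be built by infinitely many obstacles together, and one has to determine how the conditioning arranges them around the starting point.

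To state our results, let
\[
x_+=\max\{\ip x\be,0\},\qquad \alpha=\sqrt{2d\log(1/p)},
\]
and for $L\ge10$ let
\begin{equation}\label{eq:wall}
\Wi_L=\big\{x\in\Z^d:\ip hx\le-(d+2)\log(L+|x|)\big\}.
\end{equation}
The set $\Wi_L$ is a half-space up to a logarithmic correction. The first result says that a wall exists.

\begin{theorem}\label{thm:wall}
For every $\delta>0$,
\begin{gather}
\lim_{L\to\infty}\limsup_{N\to\infty}\mu_N^h\big(S_{[0,N]}\cap\Wi_L\ne\emptyset\big)=0,\label{eq:behind}\\
\lim_{L\to\infty}\limsup_{N\to\infty}\mu_N^h\big(\exists x\in\Oi:\ L\le|x|\le\varrho_N/L,\ x_+\ge\delta|x|\big)=0.\label{eq:front}
\end{gather}
\end{theorem}

Given the walk, the sites outside its range are independently open with probability $p$. Hence \eqref{eq:behind} implies that the obstacles in $\Wi_L$ are close in total variation to an unconditioned Bernoulli field. By \eqref{eq:front}, there are none in front of the wall.

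The second result describes the local limits. Let $\Ri=S_{[0,N]}$. In the product topology, the triple $(\Oi,S,\Ri)$ takes values in a compact space, so its laws under $\mu_N^h$ have limit points as $N\to\infty$.

\begin{theorem}\label{thm:local}
Let $\mu_\infty$ be any such limit point.
\begin{enumerate}
\item For $\mu_\infty$-almost every $\Oi$, there is exactly one function $U:\Z^d\to[0,\infty)$ that vanishes on $\Oi$, satisfies $PU=U$ off $\Oi$, and obeys
\begin{equation}\label{eq:U}
U(x)=\alpha x_++o(|x|)\ \text{ as }|x|\to\infty,\qquad \lim_{L\to\infty}\sup_{\Wi_L}U=0.
\end{equation}
Moreover, $U(0)>0$.
\item Given $\Oi$, the path $S$ is the Markov chain that jumps from $x$ to a neighbor $z$ with probability $U(z)/(2d\,U(x))$. We denote the law of this chain started at $x$ by $\bQ^U_x$.
\item For every finite $A\subset\Z^d$,
\begin{equation}\label{eq:avoid}
\mu_\infty(\Ri\cap A=\emptyset\mid\Oi)=\bQ^U_0(\tau_A=\infty)\exp\Big\{-\sum_{x\in A}U(x)^2\,\bQ^U_x(\tau_A^+=\infty)\Big\},
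\end{equation}
where terms with $U(x)=0$ are omitted.
\item Given $\Ri$, the sites outside $\Ri$ are independently open with probability $p$.
\end{enumerate}
\end{theorem}

The exponential in \eqref{eq:avoid} is the probability that $A$ is avoided by the random interlacement at level one \cite{Szn10,Tei09} for the conductances $U(x)U(z)/(2d)$. It accounts for the returns that the walk makes at times of order $N$. Parts 3 and 4 together give Gibbs equations for the obstacles. Given all other sites, the odds that $x\ne0$ is an obstacle are $(1-p)/p$ times \eqref{eq:avoid}, evaluated with $A=\{x\}$ and $x$ open.

The third result identifies the motion on all scales below the size of the ball. Let $X$ be the process started at $0$ whose component along $\be$ is a three-dimensional Bessel process, and whose component orthogonal to $\be$ is an independent standard Brownian motion. Let $X^{(n)}_t=\sqrt{d/n}\,S_{nt}$ for $t\in[0,1]$, with $S$ interpolated linearly.

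\begin{theorem}\label{thm:bessel}
\leavevmode
\begin{enumerate}
\item If $n_N\to\infty$ and $n_N/\varrho_N^2\to0$, then $X^{(n_N)}$ under $\mu_N^h$ converges in law to $X$.
\item For every limit point $\mu_\infty$ and $\mu_\infty$-almost every $\Oi$, the process $X^{(n)}$ under $\bQ_0^U$ converges in law to $X$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus no drift survives in the limit, and the bias is felt only through the direction of the wall.

\begin{remark}
Reversing time and moving $S_N$ to the origin turns $\mu_N^h$ into $\mu_N^{-h}$. All three theorems therefore hold at the other end of the path as well.
\end{remark}

\begin{remark}
One part of the problem in \cite{DFSX19} is left open here for $d\ge2$: we do not show that there is only one limit point $\mu_\infty$. This is a uniqueness question for a Gibbs measure of a $(d-1)$-dimensional interface with long-range interaction. Theorem~\ref{thm:wall} and the first part of Theorem~\ref{thm:bessel} involve no subsequence. We do not treat soft obstacles.
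\end{remark}

\subsection{Related works}

For $h=0$, the leading asymptotics of $Z_N$ is due to Donsker and Varadhan \cite{DV79}. Confinement in a ball was proved by Sznitman \cite{Szn91} and Bolthausen \cite{Bol94} for $d=2$, and by Povel \cite{Pov99} for $d\ge3$. That the range fills the ball in every dimension was shown in \cite{DFSX18} and \cite{BC18}, with an error that is a power of $N$. The unbiased walk starts deep inside the ball, so it meets no obstacle on the microscopic scale.

For $h\ne0$, Sznitman \cite{Szn95} located the ballisticity transition at $\beta^*(h)=1$; see also \cite{Szn98}. Ioffe and Velenik \cite{IV12} proved a law of large numbers and a central limit theorem at the critical bias. The subcritical phase was described on the scale $\varrho_N$ in \cite{DFSX19}. To our knowledge, the microscopic scale of this phase has been understood only in dimension one, in the work of Povel \cite{Pov95} on hard obstacles. For soft obstacles in dimension one, Sethuraman \cite{Set03} obtained the macroscopic limit.

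Several of our tools come from elsewhere. Comparing environments by switching them locally is the main method of \cite{DFSX18}. Splitting a path at its first and last exits from a set, as in Lemma~\ref{lem:return}, is familiar from finite-volume criteria for Anderson localization \cite{ASFH01}. The value of $\alpha$ is the free boundary condition of the Alt--Caffarelli functional \cite{AC81}, and harmonic replacement is a standard tool for that functional. Feldman \cite{Fel23} developed a large-scale regularity theory for it in periodic media. We need no free boundary regularity theorem, because the bias confines the boundary from one side. This reduces the analysis to a monotonicity of Phragm\'en--Lindel\"of type.

\section{Outline of proofs}

A bound that holds simultaneously along the whole boundary of the ball has errors that grow with $N$. We need estimates near the origin that are uniform in $N$. They all concern the principal eigenfunction $u$ of the walk killed at the obstacles, normalized by $\sum_xu(x)^2=N$.

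In Section~\ref{sec:prelim}, we use Theorem~A to show that each half of the path is close to the Doob transform by $u$.

In Section~\ref{sec:wall}, we use the fact that moving the starting point does not change $Z_N$. This gives the inequality $\mu_N^h[u(x)/u(0)]\lesssim e^{\ip hx}$, up to a negligible change of measure, so $u$ is very small on $\Wi_L$. Since $u$ is almost subharmonic, its slope on scale $r$ is then almost increasing in $r$, and it increases strictly unless $u$ is close to linear.

In Section~\ref{sec:attach}, we show that $u(0)$ is bounded away from zero. This is where we use $\beta^*(h)<1$. If $u$ were small near the origin, the walk would leave that region once and never return. Its first piece would then cross fresh obstacles, and the bias does not pay for that.

In Section~\ref{sec:slope}, we identify the slope. It is monotone and bounded above and below, so $u$ is close to linear on all but a bounded number of scales. On a scale $r$ where $u$ is close to linear with a slope other than $\alpha$, bending the wall gains a factor $e^{cr^d}$.

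Theorems~\ref{thm:bessel} and~\ref{thm:local} are deduced in Sections~\ref{sec:bessel} and~\ref{sec:local}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\varrho=\varrho_N$, $\nu=\log(1/p)$ and $T=\lceil\varrho^{7/2}\rceil$, and we take $N$ large. Since $N\asymp\varrho^{d+2}$, we have $T\le C\varrho^{-1/2}N$. The constants $c,C>0$ depend on $d,p,h$ and may change from line to line. Further dependence is shown by a subscript.

For $V\subset\Z^d$, let $P_V$ and $p^V_n(x,z)$ be the transition operator and kernel of the walk killed outside $V$. Estimates on $p_n^V(x,z)$ refer to $n,x,z$ of compatible parity. The $\ell^2$ norm is $\|\cdot\|$, and
\[
\Ei(f)=\ip f{(1-P)f}=\frac1{2d}\sum_{\text{edges }\{x,z\}}(f(x)-f(z))^2 .
\]
We use two standard estimates; see \cite[Section~3]{DFSX19} and \cite[Section~6.9]{LL10}. Their constants depend only on $d$. For finite $V$,
\begin{equation}\label{eq:FK}
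\bP_x(\tau_{V^c}>n)\le C\exp\{-cn|V|^{-2/d}\}.
\end{equation}
For a ball $B$ of radius $R\ge2$ and $n\ge R^2/2$,
\begin{equation}\label{eq:HK}
p^B_n(x,z)\ge cR^{-d-2}\dist(x,B^c)\dist(z,B^c)\,e^{-Cn/R^2}.
\end{equation}

\subsection{The principal eigenfunction}

Put $C_0=3|h|+3d\log(2d/p)+1$. Fix $\epsilon_0>0$ small enough for Lemma~\ref{lem:spec} below and such that $(|h|+C_0)\epsilon_0<\nu/8$. Let
\[
B^\pm=B(\varrho\be;(1\pm\epsilon_0)\varrho),\qquad K=B(\varrho\be;(1-2\epsilon_0)\varrho).
\]
We call $D$ \emph{admissible} if $B^-\subset D\subset B^+$. Let $\Lambda=\Lambda_D$ be the largest eigenvalue of $P_D$, and put $\Lambda_-=\Lambda_{B^-}$. Let $\phi\ge0$ be the corresponding eigenfunction with $\|\phi\|=1$, extended by zero, and let $u=\sqrt N\phi$. Note that $Pu\ge\Lambda u$ on all of $\Z^d$. Let $\bQ_z$ be the law of the chain started at $z$ with transition probabilities $\phi(x')/(2d\Lambda\phi(x))$ from $x$ to a neighbor $x'$.

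\begin{lemma}\label{lem:spec}
If $\epsilon_0$ is small, the following hold for every admissible $D$.
\begin{enumerate}
\item We have $1-\Lambda_-\asymp\varrho^{-2}$ and $\Lambda_-\le\Lambda\le1$. All eigenvalues other than $\pm\Lambda$ have modulus at most $\Lambda(1-c\varrho^{-2})$. For $n\ge\varrho^2$,
\begin{equation}\label{eq:kernel}
\big|p^D_n(x,z)-2\Lambda^n\phi(x)\phi(z)\big|\le C\varrho^{-d}\Lambda^ne^{-cn/\varrho^2}.
\end{equation}
\item We have $u\le C\varrho$ everywhere, $u\ge c$ on $B^-$, and $u\ge c\varrho$ on $K$.
\item We have $\bP_x(S_{[0,n]}\subset B^+\setminus K)\le C\Lambda_-^{4n}$, and
\begin{equation}\label{eq:green}
\sum_{n\ge0}\Lambda_-^{-n}p_n^{D\setminus K}(x,z)\le C\max\{\dist(x,D^c),\dist(z,D^c)\}.
\end{equation}
\item If $A\subset B^+\setminus B^-$ and $\sum_Au^2\le N/2$, then $\Lambda_{D\setminus A}\ge\Lambda-\frac2N\sum_Au^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
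(1) By the min-max principle, $\Lambda\ge\Lambda_-$, and the second eigenvalue of $P_D$ is at most that of $P_{B^+}$. The low eigenvalues of $\varrho^2(1-P_{B^\pm})$ converge to the Dirichlet eigenvalues of balls of radii $1\pm\epsilon_0$, and the spectrum of $P_D$ is symmetric about zero. This gives the gap. For \eqref{eq:kernel}, expand in eigenfunctions and use $\|p^D_m(x,\cdot)\|^2\le C\varrho^{-d}$ with $m=\lfloor\varrho^2/2\rfloor$ at both ends.

(2) The last bound and $\phi=\Lambda^{-m}P_D^m\phi$ give $\phi\le C\varrho^{-d/2}$, with $C$ independent of $\epsilon_0$. Hence $\sum_{B^+\setminus K}\phi^2\le C\epsilon_0\le\frac12$, and so $\sum_K\phi\ge c\varrho^{d/2}$. Now apply \eqref{eq:HK} in the inequality $2\phi\ge(P_{B^-}^n+P_{B^-}^{n+1})\phi$ with $n=\lceil\varrho^2\rceil$. This gives $u(x)\ge c\dist(x,(B^-)^c)$.

(3) The first bound follows from \eqref{eq:FK}, since $|B^+\setminus K|\le C\epsilon_0\varrho^d$. With $V=D\setminus K$, it implies $1-P_V\ge3(1-\Lambda_-)$, and hence $\Lambda_--P_V\ge\frac23(1-P_V)$ as quadratic forms. For $z=x$, the sum in \eqref{eq:green} is therefore at most $\frac32\sup f(x)^2/\Ei(f)$, where the supremum is over $f$ supported in $V$. The Cauchy--Schwarz inequality along a shortest path from $x$ to $D^c$ bounds this by $C\dist(x,D^c)$. The case $z\ne x$ follows by positive definiteness.

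(4) Let $g=u1_A$ and $f=u-g$. Since $(\Lambda-P_D)u=0$, we have $\ip f{(\Lambda-P)f}=\ip g{(\Lambda-P)g}\le\|g\|^2$. Also $\|f\|^2\ge N/2$. Use $f$ as a test function.
\end{proof}

Optional stopping and part 3 show that for all $z$ and $t\ge T$,
\begin{equation}\label{eq:stop}
0\le\phi(z)-\bE_z\big[\Lambda^{-\tau_K}\phi(S_{\tau_K}):\tau_K\le t,\ \tau_K<\tau_{D^c}\big]\le e^{-c\varrho^{3/2}} .
\end{equation}

\subsection{Reduction to the eigenfunction}

From now on $D=B^+\setminus\Oi$, and $\Adm$ is the event that $D$ is admissible. For $y\in B^+$ with the parity of $N$, put
\[
W(D,y)=\Lambda^N\phi(0)\phi(y),\qquad
\hmu(d\Oi,y)=\widehat Z_N^{-1}\,2W(D,y)e^{\ip hy}\,1_{\Adm}\,\P(d\Oi),
\]
where $\widehat Z_N$ normalizes $\hmu$ to be a probability measure. We call a pair $(\Oi,y)$ \emph{regular} if $\Adm$ holds, $y_+\ge3\varrho/2$, and $\min\{\phi(0),\phi(y)\}\ge e^{-\varrho^{5/4}}$. Let $\Theta=\E[\Lambda^N:\Adm]$.

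\begin{proposition}\label{prop:reduce}
We have $\widehat Z_N/Z_N\to1$ and
\begin{equation}\label{eq:Zlower}
Z_N\ge e^{(2|h|-C_0\epsilon_0)\varrho}\,\Theta .
\end{equation}
Let $n=\lceil N/2\rceil$. Up to $o(1)$ in total variation, the pair $(\Oi,S_N)$ has law $\hmu$ under $\mu_N^h$. Given this pair, and up to the same error, $(S_k)_{k\le n}$ has law $\bQ_0$ and $(S_{N-k})_{k\le n}$ has law $\bQ_{S_N}$. With probability tending to one, the pair is regular and $\tau_K\le T$.
\end{proposition}

\begin{proof}
Join $0$ to some $x_0\in K$ by a fixed path in $B^+$ with $k\le3d\epsilon_0\varrho$ steps. Fix $y_0\in K$ with the parity of $N$ and $\ip h{y_0}\ge(2-3\epsilon_0)|h|\varrho$. On $\Adm$, Lemma~\ref{lem:spec} gives $p^D_{N-k}(x_0,y_0)\ge c\varrho^{-d}\Lambda^N$. Both $\Lambda^N1_{\Adm}$ and the indicator that the path is open are decreasing in $\Oi$. The FKG inequality now gives \eqref{eq:Zlower}.

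By Theorem~A, we may restrict $\mu_N^h$ to $\Adm\cap\{S_{[0,N]}\subset B^+\}$. Consider a path $\gamma$ of $n$ steps in $D$ from $0$ to $x$. Its continuations that end at $y$ have total weight $(2d)^{-n}p^D_{N-n}(x,y)e^{\ip hy}$. Replacing the kernel by the main term in \eqref{eq:kernel} turns this into $2W(D,y)e^{\ip hy}\bQ_0(\gamma)$. Since $\bP(\tau_{D^c}>n)\le|B^+|^{1/2}\Lambda^n$, the errors sum to at most $e^{C\varrho-c\varrho^d}\Theta=o(Z_N)$. This proves the claims on $\widehat Z_N$ and on the first half of the path. The second half follows by reversibility.

The pairs with $\min\{\phi(0),\phi(y)\}<e^{-\varrho^{5/4}}$ have total weight at most $e^{C\varrho-\varrho^{5/4}}\Theta=o(Z_N)$. The condition on $y_+$ follows from Theorem~A. For regular pairs, $\bQ_0(\tau_K>T)\to0$ by \eqref{eq:stop}.
\end{proof}

\section{Existence of the wall}\label{sec:wall}

The main result of this section is that $u$ is small on $\Wi_L$. Define the event
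\[
\Ai_L=\Big\{\sum_{x\in\Wi_L}u(x)\le u(0)/L\Big\}.
\]

\begin{proposition}\label{prop:wall}
For all large $N$, all $x\in\Z^d$ and all $L\ge10$,
\begin{equation}\label{eq:shift}
\hmu\big[u(x)/u(0)\big]\le Ce^{\ip hx},\qquad \hmu(\Ai_L^c)\le C/L .
\end{equation}
Moreover, $\limsup_N\hmu(\Oi\cap B(0;L)=\emptyset)\le Ce^{-cL}$.
\end{proposition}

\begin{proof}
Let $x\in B^+$ be even. By \eqref{eq:kernel} and \eqref{eq:Zlower},
\begin{align*}
\widehat Z_N\,\hmu\big[u(x)/u(0)\big]
&\le\sum_y\E\big[2\Lambda^N\phi(x)\phi(y):\Adm\big]e^{\ip hy}\\
&\le\E\otimes\bE_x\big[e^{\ip h{S_N}}:\tau_\Oi>N\big]+e^{-c\varrho^d}Z_N .
\end{align*}
By translation invariance, the last expectation equals $e^{\ip hx}Z_N$. Since $e^{\ip hx}\ge e^{-C\varrho}$, the first bound follows for even $x$. For odd $x$, use $u(x)\le Pu(x)/\Lambda$. The second bound follows from Markov's inequality, because
\[
\sum_{x\in\Wi_L}e^{\ip hx}\le\sum_x(L+|x|)^{-d-2}\le CL^{-2}.
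\]
Finally, let $x$ be a site closest to $-L\be/2$. If $B(0;L)\subset D$, then $u\ge P_D^nu$ and \eqref{eq:HK} give $u(x)\ge cL^{-d}u(0)$. By \eqref{eq:shift}, this has probability at most $CL^de^{-|h|L/2}$.
\end{proof}

We next draw deterministic consequences. Let $L\ge10$, $\lambda\ge0$ and $R\ge1$ with $\lambda R^2\le\frac14$. Let $v:\Z^d\to[0,\infty)$ satisfy
\begin{equation}\label{eq:v}
Pv\ge(1-\lambda)v\ \text{ on }B(0;R),\qquad v\le v(0)/10\ \text{ on }\Wi_L .
\end{equation}
For $r\le R$, define the \emph{slope} of $v$ on scale $r$ by
\[
a(r)=\max_{x\in B(0;r)}\frac{v(x)}{x_++\sqrt r}.
\]
We call $r$ \emph{$\delta$-flat} if $\sum_{x\in B(0;r/2)}|v(x)-a(r)x_+|\le\delta\,a(r)\,r^{d+1}$.

\begin{lemma}\label{lem:mono}
There is $r_*=r_*(L)$ such that the following hold for $r_*\le r\le R$.
\begin{enumerate}
\item $a(r/4)\le a(r)\exp\{C(r^{-1/2}+\lambda r^2)\}$.
\item For each $\delta>0$ there is $\kappa(\delta)\in(0,\frac12]$ with the following property. If $r$ is large depending on $L$ and $\delta$, and is not $\delta$-flat, then the right-hand side in part~1 can be multiplied by $1-\kappa(\delta)$.
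\item $a(r/4)\le Cr^{-1}\max_{B(0;r)}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\{x\in B(0;r-1):\ip x\be>-r^{1/4}\}$ and $\tau=\tau_{\Omega^c}$. We take $r_*$ so large that the sites of $B(0;r)$ with $\ip x\be\le-r^{1/4}$ belong to $\Wi_L$. At such sites $v\le v(0)/10\le a(r)\sqrt r/10$.

Fix $x\in\Omega\cap B(0;r/4)$ and $t\in\{\lceil r^2\rceil,\lceil r^2\rceil+1\}$, and write $Y=S_{\tau\wedge t}$. By \eqref{eq:v},
\begin{equation}\label{eq:submart}
(1-\lambda)^tv(x)\le\bE_x[v(Y)],\qquad\text{and}\qquad(1-\lambda)^{-t}\le\min\{2,e^{C\lambda r^2}\}.
\end{equation}
Let $g(z)=\ip z\be+r^{1/4}+1$. Up to time $\tau$, the process $g(S_k)$ is a martingale with values in $[0,3r]$, and $g(S_k)^2-k/d$ is a martingale. Therefore
\[
\bE_x|Y-x|^2=\bE_x[\tau\wedge t]\le3dr\,g(x).
\]
On the event $G=\{\ip Y\be>-r^{1/4}\}$, either $\tau>t$ or $|Y-x|\ge r/2$. Hence $\bP_x(G)\le Cg(x)/r$.

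Write $a=a(r)$ and $w(z)=a(z_++\sqrt r)-v(z)$, so that $w\ge0$ on $B(0;r)$. On $G$ we have $v(Y)\le ag(Y)+a\sqrt r-w(Y)$, and off $G$ we have $v(Y)\le a\sqrt r/10$. Thus
\begin{equation}\label{eq:onestep}
(1-\lambda)^tv(x)\le a(1+Cr^{-1/2})g(x)+\tfrac1{10}a\sqrt r-\bE_x[w(S_t):\tau>t].
\end{equation}
For large $r$ we have $g(x)+\sqrt r/5\le x_++\sqrt{r/4}$. Dropping the last term of \eqref{eq:onestep} proves part~1.

Suppose that $r$ is not $\delta$-flat. We have $|v(z)-az_+|\le w(z)+a\sqrt r$ and $w(z)\le a(z_++\sqrt r)$. So for large $r$, the sum of $w$ over the sites $z\in B(0;r/2)$ with $z_+\ge c\delta r$ is at least $\frac12\delta ar^{d+1}$. One parity class carries half of this sum, and we choose $t$ to match it. For such $z$,
\[
p_t^\Omega(x,z)\ge c_\delta\,g(x)\,r^{-d-1}.
\]
To see this, apply \eqref{eq:HK} in a ball of radius $r/8$ in $\Omega$ that contains $x$ at distance at least $cg(x)$ from its complement. Then apply it along a chain of balls of radius of order $\delta r$ leading to $z$. The last term of \eqref{eq:onestep} is therefore at least $\kappa(\delta)ag(x)$, which proves part~2.

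For part~3, let $m=\max_{B(0;r)}v$. By \eqref{eq:submart} and the bound on $\bP_x(G)$, we have $v(x)\le Cmg(x)/r+v(0)/5$. Taking $x=0$ gives $v(0)\le Cmr^{-3/4}$, and the claim follows.
\end{proof}

Apply part~3 at $r=R$ and then part~1 at $r=R/4,R/16,\dots$. The errors are summable, so
\begin{equation}\label{eq:slopeupper}
a(4^{-j}R)\le CR^{-1}\max_{B(0;R)}v\qquad\text{for all $j\ge1$ with }4^{-j}R\ge r_*.
\end{equation}
It follows that $v(x)\le C_L(1+|x|)R^{-1}\max_{B(0;R)}v$ on $B(0;R)$.

On $\Ai_L$, the function $u$ satisfies \eqref{eq:v} with $\lambda=1-\Lambda_-$ and $R=\varrho_*$, where
\[
\varrho_*=\min\{\epsilon_0\varrho/2,\ (4(1-\Lambda_-))^{-1/2}\}\asymp\varrho .
\]
Note that $B(0;\varrho_*)\subset B^+\setminus B^-$. The function $x\mapsto\bP_x(\tau_{B(0;R)^c}<\tau_{\Wi_L})$ satisfies \eqref{eq:v} with $\lambda=0$. Since $u\le C\varrho$, we obtain the following.

\begin{corollary}\label{cor:linear}
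On $\Ai_L$, we have $u(x)\le C_L(1+|x|)$ for all $x$. Also, for all $x$ and $R\ge1$,
\begin{equation}\label{eq:ruin}
\bP_x(\tau_{B(0;R)^c}<\tau_{\Wi_L})\le C_L(1+|x|)/R .
\end{equation}
\end{corollary}

\section{Attachment of the starting point to the ball}\label{sec:attach}

So far the starting point could lie far outside the ball, at the tip of a long and thin part of the range. The main result of this section excludes this.

\begin{proposition}\label{prop:attach}
$\displaystyle\lim_{\eta\to0}\limsup_{N\to\infty}\hmu(u(0)\le\eta)=0$.
\end{proposition}

We show that the walk rarely visits sites where $u$ is small, and that it must return near the origin after reaching $K$.

\subsection{Visits to sites where the eigenfunction is small}

The first lemma rules out that the last piece of the path travels around the ball.

\begin{lemma}\label{lem:last}
There is $\eta_0>0$ such that
\[
\hmu\Big[\bQ_y\big(u(S_k)<\eta_0\text{ for all }k<\tau_{B(y;\varrho/2)^c}\big)\Big]\to0 .
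\]
\end{lemma}

\begin{proof}
Choose $\eta_0$ such that $3\eta_0^2\le\nu/2$ and $u\ge\eta_0$ on $B^-$. For a path $\gamma$ from $y$, stopped when it leaves $B(y;\varrho/2)$, let $|\gamma|$ be its number of steps and let $A_\gamma$ be the set of its sites other than the last one. Since $\phi\le1$, the quantity in the lemma is at most
\[
\frac2{\widehat Z_N}\sum_ye^{\ip hy}\sum_{\gamma:\,A_\gamma\subset B^+\setminus B^-}(2d\Lambda_-)^{-|\gamma|}\,
\E\big[\Lambda^N:\Adm,\ 0<u<\eta_0\text{ on }A_\gamma\big].
\]
On the last event, $A_\gamma$ is open and $\Lambda^N\le e^{3\eta_0^2|A_\gamma|}\Lambda_{D\setminus A_\gamma}^N$ by Lemma~\ref{lem:spec}(4). Neither $\Lambda_{D\setminus A_\gamma}$ nor $\Adm$ depends on the sites of $A_\gamma$, and $\Lambda_{D\setminus A_\gamma}\le\Lambda$. So the expectation is at most $e^{-\nu|A_\gamma|/2}\Theta$, where $|A_\gamma|\ge\varrho/2-1$.

By Lemma~\ref{lem:spec}(3), the sum of $(2d\Lambda_-)^{-|\gamma|}$ is at most $C\varrho^2$. Also $\ip hy\le(2+\epsilon_0)|h|\varrho$. By \eqref{eq:Zlower}, the whole expression is at most $C\varrho^{d+2}\exp\{((|h|+C_0)\epsilon_0-\nu/4)\varrho\}$, which tends to zero.
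\end{proof}

\begin{lemma}\label{lem:visits}
For every $A\subset\{x:x_+<\varrho\}$ and every event $\mathcal B$ depending on $\Oi$,
\[
\mu_N^h\big(\mathcal B,\ S_{[\tau_K,N]}\cap A\ne\emptyset\big)\le C\,\hmu\Big[\sum_{x\in A}\big(u(x)^2+u(x)\big):\mathcal B\Big]+o(1).
\]
The same holds with $S_{[0,N]}$ in place of $S_{[\tau_K,N]}$ if $u(x)/u(0)$ is added to the summand.
\end{lemma}

\begin{proof}
Let $u(z)>0$. Optional stopping gives $\bQ_z(\tau_x\le\varrho^2)\le\Lambda^{-\varrho^2}u(x)/u(z)$. For $n\ge\varrho^2$, \eqref{eq:kernel} gives
\[
\bQ_z(S_n=x)\le2\phi(x)^2+C\varrho^{-d}e^{-cn/\varrho^2}u(x)/u(z).
\]
Summing over $n\le N$ and using $d\ge2$, we get
\[
\bQ_z(\tau_x\le N)\le2u(x)^2+Cu(x)/u(z).
\]
Now use Proposition~\ref{prop:reduce}. For the first half of the path, apply this bound at $z=S_{\tau_K}$, where $u(z)\ge c$, or at $z=0$. For the reversed second half, apply it at the first site with $u(z)\ge\eta_0$. By Lemma~\ref{lem:last}, with high probability this site is reached inside $B(y;\varrho/2)$. For regular pairs, that ball is disjoint from $A$.
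\end{proof}

\begin{proof}[Proof of \eqref{eq:behind}]
On $\Ai_L\cap\{u(0)\le M\}$, the sum of $u^2+u+u/u(0)$ over $\Wi_L$ is at most $(M^2+M+1)/L$. The variable $u(0)$ is tight by Proposition~\ref{prop:wall} and Corollary~\ref{cor:linear}. Apply Lemma~\ref{lem:visits}, and let $N$, $L$ and $M$ tend to infinity in this order.
\end{proof}

\subsection{Returns to the starting point}

\begin{lemma}\label{lem:return}
Let $A_s=\{x\in\Z^d:\beta(x)\le s\}$. Then
\[
\lim_{s\to\infty}\limsup_{N\to\infty}\mu_N^h\big(S_{[\tau_K,N]}\cap A_s=\emptyset\big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $s$, write $A=A_s$, and let $\partial A$ be its outer boundary. By Theorem~A and Propositions~\ref{prop:reduce} and~\ref{prop:wall}, it suffices to consider the event $E$ that
\[
\Adm\text{ holds},\quad A\cap\Oi\ne\emptyset,\quad S_{[0,N]}\subset D,\quad\tau_K\le T,\quad S_{[\tau_K,N]}\cap A=\emptyset .
\]
Split the path at the time $t_1$ when it first leaves $A$ and at the time $t_2$ just after its last visit to $A$. On $E$ we have $t_1\le t_2<\tau_K\le T$. Put
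\begin{align*}
q_t(x)&=\bP(\tau_{A^c}=t,\ S_t=x,\ S_{[0,t-1]}\cap\Oi=\emptyset),\\
Y_n(z)&=\bE_z\big[e^{\ip h{S_n}}:S_{[0,n]}\subset D\setminus A\big].
\end{align*}
Then
\begin{equation}\label{eq:three}
Z_N\mu_N^h(E)\le\sum_{x,z\in\partial A}\ \sum_{t_1\le t_2\le T}
\E\big[q_{t_1}(x)\,p^{D\setminus K}_{t_2-t_1}(x,z)\,Y_{N-t_2}(z):\Adm,\ A\cap\Oi\ne\emptyset\big].
\end{equation}
The set $D\setminus A$ is admissible for large $N$. Applying \eqref{eq:kernel} to it, we obtain for even $t\le T+1$
\[
Y_{N-t}(z)\le\Lambda_-^{-t}\big(Y_N(z)+e^{-c\varrho^d}\Lambda^N\big).
\]
Since $Y_n\le e^{|h|}Y_{n-1}$, the same holds for odd $t\le T$ with an additional constant factor. We can now sum over $t_2-t_1$. As $A$ contains an obstacle, \eqref{eq:green} bounds this sum by $Cs$. After that we drop the condition $A\cap\Oi\ne\emptyset$.

The variables $q_t(x)$ depend only on $\Oi\cap A$, and $Y_N(z)$ depends only on $\Oi\setminus A$, so they are independent. By translation invariance,
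\[
\E[Y_N(z)]\le e^{\ip hz}Z_N\le Ce^{\beta^*(h)s}Z_N .
\]
As $N\to\infty$ we have $\Lambda_-\to1$, while $\tau_{A^c}$ has an exponential tail. Hence $\sum_{x,t}\Lambda_-^{-t}q_t(x)\le2$ for large $N$, and the term containing $e^{-c\varrho^d}$ contributes $o(Z_N)$. Moreover,
\[
\sum_{x,t}\Lambda_-^{-t}\,\E[q_t(x)]\to\P\otimes\bP(\tau_\Oi\ge\tau_{A^c})\le e^{-s+o(s)},
\]
by \eqref{eq:beta} and a union bound over the last site before the exit. Inserting these bounds in \eqref{eq:three} gives
\[
\limsup_{N\to\infty}\mu_N^h(E)\le\exp\{-(1-\beta^*(h))s+o(s)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
Let $\eta\in(0,1)$. By Lemma~\ref{lem:visits},
\[
\hmu\Big(\max_{A_s}u\le\sqrt\eta\Big)\le\mu_N^h\big(S_{[\tau_K,N]}\cap A_s=\emptyset\big)+C|A_s|\sqrt\eta+o(1).
\]
By \eqref{eq:shift} and Markov's inequality, $\hmu(u(0)\le\eta,\ \max_{A_s}u>\sqrt\eta)\le C_s\sqrt\eta$. Let $N\to\infty$, then $\eta\to0$, and then $s\to\infty$, using Lemma~\ref{lem:return}.
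\end{proof}

\section{Slope of the eigenfunction}\label{sec:slope}

In this section we prove the following result. It implies \eqref{eq:front}, because $u$ vanishes on $\Oi$, and so completes the proof of Theorem~\ref{thm:wall}.

\begin{proposition}\label{prop:slope}
For every $\delta>0$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\hmu\big(\exists x:\ L\le|x|\le\varrho/L,\ |u(x)-\alpha x_+|>\delta|x|\big)=0 .
\]
\end{proposition}

\subsection{Switching the environment}

Let $Q(x;\ell)=\{z\in\Z^d:|z-x|_\infty\le\ell\}$. For an integer $\ell\ge1$, let $\Sigma_\ell$ be the union of $\{z:|z|_\infty=\ell\}$ and a coordinate segment joining $0$ to it. Any two sites of $\Sigma_\ell$ are joined in $\Sigma_\ell$ by at most $C\ell$ steps.

\begin{lemma}\label{lem:switch}
There is $C_1$ such that the following holds. Let $Q=Q(x_0;\ell)\subset B(0;\varrho_*)$, and suppose that $\theta=C_1((\ell/\varrho)^d+\varrho^{-1/2})$ is at most $\frac12$. Let $A_1,A_2\subset A\subset Q$ and $b\in\R$. Let $E$ be a set of regular pairs. Suppose that for each pair in $E$ we have $A_1\subset D$, and that there is a function $f$ with
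\[
0\le f\le\varrho+\max u,\qquad f=u\text{ off }Q,\qquad f=0\text{ off }A_2\cup(D\setminus A),
\]
\[
\Ei(u)-\Ei(f)-(1-\Lambda)\sum_Qu^2\ge b .
\]
Assume also that either
\begin{itemize}
\item[\rm(a)] $A_2=A$, or
\item[\rm(b)] $x_0=0$, $\Sigma_\ell\subset A_2$, and $Q$ contains an obstacle for each pair in $E$.
\end{itemize}
Then
\[
\hmu(E)\le\exp\{\nu(|A_2|-|A_1|)-b+\theta|b|+C\ell\}.
\]
\end{lemma}

\begin{proof}
Take a pair in $E$. Let $D'$ be any set that contains $A_2$ and agrees with $D$ off $A$. It is admissible, and we denote its eigenvalue and eigenfunction by $\Lambda'$ and $\phi'$. We claim that
\begin{equation}\label{eq:ratio}
W(D',y)\ge W(D,y)\exp\{b-\theta|b|-C\ell\}.
\end{equation}
This suffices. Indeed, fix $y$ and the obstacles off $A$. The configurations in $E$ have probability at most $p^{|A_1|}$, while those in which $A_2$ is open have probability $p^{|A_2|}$.

We first compare the eigenvalues. We have $\Ei(u)=(1-\Lambda)N$ and $\|f\|^2\ge N-\sum_Qu^2$. Using $f$ as a test function for $D'$ gives $\Lambda'-\Lambda\ge b/\|f\|^2$. Here $\|f\|^2=N(1+O((\ell/\varrho)^d))$.

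We next compare the eigenfunctions at $z\in\{0,y\}$. Put
\[
F_D(t)=\bE_z[\Lambda^{-\tau_K}:\tau_K\le t,\ \tau_K<\tau_{D^c}],
\]
and define $F_{D'}(t)$ in the same way, still with the weight $\Lambda^{-\tau_K}$. By regularity, \eqref{eq:stop} and Lemma~\ref{lem:spec}(2),
\[
\phi(z)\le C\varrho^{-d/2}F_D(T),\qquad
\phi'(z)\ge c\varrho^{-d/2}\min\{1,\Lambda/\Lambda'\}^{2T}F_{D'}(2T).
\]
In case (a) we have $D'\supset D$, so $F_{D'}(2T)\ge F_D(T)$. In case (b), consider a path that contributes to $F_D(T)$ and meets $Q$. Its first and last sites in $Q$ belong to $\Sigma_\ell$. Given these two sites, the possible pieces between them have total weight at most $C\ell$, by \eqref{eq:green}. Replace the piece by a fixed path in $\Sigma_\ell$ with at most $C\ell$ steps. The new path lies in $D'$, and it determines the two outer pieces. Hence $F_{D'}(2T)\ge e^{-C\ell}F_D(T)$.

In both cases, with $\sigma=\log(\Lambda'/\Lambda)$,
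\[
W(D',y)\ge W(D,y)\exp\{N\sigma-4T\max\{\sigma,0\}-C\ell\}.
\]
The exponent is increasing in $\sigma$. Since $\sigma=(\Lambda'-\Lambda)(1+O(\varrho^{-2}))$ and $T\le C\varrho^{-1/2}N$, we obtain \eqref{eq:ratio}.
\end{proof}

In the rest of this section, slopes and flatness refer to $v=u$. The first application of Lemma~\ref{lem:switch} improves flatness in the mean to uniform flatness.

\begin{lemma}\label{lem:uniform}
There are events $\mathcal H_{r_0}$ with $\lim_{r_0\to\infty}\limsup_N\hmu(\mathcal H_{r_0}^c)=0$ and the following property. If $\delta$ is small and $r_0$ is large depending on $\delta$, then on $\mathcal H_{r_0}$ every $\delta$-flat $r\in[r_0,\varrho/r_0]$ satisfies
\[
\max_{x\in B(0;r/4)}|u(x)-a(r)x_+|\le C(1+a(r))\,\delta^{1/(d+1)}\,r .
\]
\end{lemma}

\begin{proof}
Let $Q=Q(x;\ell)\subset B(0;\varrho/r_0)$. Let $H_\ell$ be the function that is harmonic in $Q$ and equals $u$ off $Q$. Then $\Ei(u)-\Ei(H_\ell)=\Ei(u-H_\ell)$, and $(1-\Lambda)\sum_Qu^2\le C\ell^d$. Apply Lemma~\ref{lem:switch} with $f=H_\ell$, $A_1=\emptyset$ and $A_2=A=Q$. If $C_2$ is large, the regular pairs with $\Ei(u-H_\ell)>C_2\ell^d$ have probability at most $e^{-\ell^d}$. For the other regular pairs, the Poincar\'e inequality gives
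\begin{equation}\label{eq:replace}
\sum_{Q(x;\ell)}|u-H_\ell|\le C\ell^{d+1}.
\end{equation}
Let $\mathcal H_{r_0}$ be the event that \eqref{eq:replace} holds for all such cubes in which $\ell$ is a power of two and $\ell\ge\log(r_0+|x|)$. Since $d\ge2$, a union bound shows that its probability tends to one as claimed.

A function $H$ that is harmonic in $Q(x;\ell)$ satisfies $|H(x)|\le C\ell^{-d}\sum_{Q(x;\ell)}|H|$. Let $x\in B(0;r/4)$, and let $\ell$ be a power of two within a factor two of $\delta^{1/(d+1)}r$. By \eqref{eq:replace}, $|H_k(x)-H_{k/2}(x)|\le Ck$ for all powers of two with $2\log(2r)\le k\le\ell$. At the last scale $k\asymp\log r$, \eqref{eq:replace} gives $|u(x)-H_k(x)|\le C(\log r)^{d+1}$. Summing, we get $|u(x)-H_\ell(x)|\le C\ell$.

Write $a=a(r)$. If $x_+>\sqrt d\,\ell$, then $H_\ell-a\ip\cdot\be$ is harmonic in $Q(x;\ell)$. By \eqref{eq:replace} and flatness,
\[
|H_\ell(x)-ax_+|\le C\ell+C\delta ar^{d+1}\ell^{-d}\le C(1+a)\ell .
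\]
If $x_+\le\sqrt d\,\ell$, use $0\le u(x)\le a(x_++\sqrt r)$ instead.
\end{proof}

The second application excludes every slope other than $\alpha$.

\begin{lemma}\label{lem:young}
For every $s\in(0,\infty)\setminus\{\alpha\}$ there is $\delta>0$ with the following property. Let $\ell\in[1/\delta,\delta\varrho]$ be an integer. Let $E$ be the set of regular pairs for which $Q(0;\ell)$ contains an obstacle and $|u(x)-sx_+|\le\delta\ell$ on $Q(0;2\ell)$. Then $\hmu(E)\le e^{-\delta\ell^d}$ for all large $N$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $s$.

\smallskip\noindent\textbf{Step 1: a better profile.}
For Lipschitz functions $\psi\ge0$, let
\[
J(\psi)=\int_{[-1,1]^d}\Big(\frac{|\nabla\psi|^2}{2d}+\nu1_{\{\psi>0\}}\Big)dx .
\]
Fix a smooth $\xi\ge0$ supported in $(-\frac12,\frac12)^d$ with $\xi(0)>0$. Put $\psi^t(x)=s\max\{\ip x\be-t\xi(x),0\}$. To first order in $t$, the volume of $\{\psi^t>0\}$ decreases by $t\int_{\be^\perp}\xi$, and $\int|\nabla\psi^t|^2$ increases by $s^2t\int_{\be^\perp}\xi$. Thus
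\[
\frac d{dt}J(\psi^t)\Big|_{t=0}=\frac{s^2-\alpha^2}{2d}\int_{\be^\perp}\xi\ne0 .
\]
So there is a small $t$, positive or negative, such that $\psi=\psi^t$ satisfies $J(\psi)=J(\psi^0)-c_1$ with $c_1>0$.

\smallskip\noindent\textbf{Step 2: the energy of the error.}
Let $Q=Q(0;\ell)$ and $w(x)=u(x)-sx_+$. Let $\Ei_Q$ be the part of $\Ei$ that comes from edges meeting $Q$. We claim that on $E$,
\begin{equation}\label{eq:cacc}
\Ei_Q(w)\le C\delta\ell^d .
\end{equation}
The functions $(P-1)u+C\varrho^{-2}u$ and $(P-1)x_+$ are nonnegative, and $u\le C\ell$ on $Q(0;2\ell)$. Summing them by parts against a smooth cutoff gives $\sum_{Q(0;3\ell/2)}|(1-P)w|\le C\ell^{d-1}$. Take a cutoff $\zeta$ that equals one on $Q(0;\ell+1)$, is supported in $Q(0;3\ell/2)$, and has gradient $O(1/\ell)$. Then
\[
\Ei(\zeta w)=\ip{\zeta^2w}{(1-P)w}+\frac1{2d}\sum_{\text{edges }\{x,z\}}w(x)w(z)(\zeta(x)-\zeta(z))^2 ,
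\]
and $|w|\le\delta\ell$ gives \eqref{eq:cacc}.

\smallskip\noindent\textbf{Step 3: switching.}
Let $\psi_\ell(x)=\ell\psi(x/\ell)$. Take a cutoff $\chi$ with values in $[0,1]$ that equals one on $Q(0;\ell/2)$, is supported in $Q$, and has gradient $O(1/\ell)$. Put
\begin{gather*}
f=\chi\psi_\ell+(1-\chi)u,\qquad A_1=\{x\in Q:sx_+>\delta\ell\},\\
A_2=\{x\in Q:\psi_\ell(x)>0\}\cup\Sigma_\ell,\qquad A=Q(0;\ell/2)\cup A_2 .
\end{gather*}
On $E$ the set $A_1$ is open, because $u>0$ there. We have $A_1\subset A$, and $f$ vanishes off $A_2\cup(D\setminus A)$. Since $f-\psi_\ell=(1-\chi)w$, the bound \eqref{eq:cacc} gives
\[
\Ei(u)-\Ei(f)\ge\Ei_Q(sx_+)-\Ei_Q(\psi_\ell)-C\sqrt\delta\,\ell^d .
\]
Also $(1-\Lambda)\sum_Qu^2\le C\delta^2\ell^d$. We apply Lemma~\ref{lem:switch} in case (b), with a number $b$ such that $|b|\le C\ell^d$. Approximating sums by integrals, we obtain
\[
\log\hmu(E)\le\ell^d\big(J(\psi)-J(\psi^0)+C\sqrt\delta+C\theta+\epsilon_\ell\big),
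\]
where $\epsilon_\ell\to0$ as $\ell\to\infty$. For small $\delta$ and large $N$, this is at most $-c_1\ell^d/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slope}}

Fix $\epsilon>0$. By Propositions~\ref{prop:reduce}, \ref{prop:wall} and~\ref{prop:attach}, there are $L_0$ and $M$ such that the following event has probability at least $1-\epsilon$ for large $N$: the pair is regular, $\Ai_{L_0}$ holds, $u(0)\ge1/M$, and $B(0;M)$ contains an obstacle. We work on this event.

By a \emph{scale} we mean a number $4^{-j}\varrho_*$ with $j\ge1$. The smallest scale $r\ge r_*(L_0)$ has $a(r)\ge1/(2M\sqrt{r_*})$. Together with Lemma~\ref{lem:mono}(1) and \eqref{eq:slopeupper}, this gives $M'=M'(L_0,M)$ such that
\begin{equation}\label{eq:bounded}
1/M'\le a(r)\le M'\qquad\text{for all scales }r\ge r_* .
\end{equation}
We choose small numbers $\delta_1,\delta_2,\delta_3$ and a large number $r_0$, in this order. Let $I$ be the set of scales in $[r_0,\varrho/r_0]$. The errors $C(r^{-1/2}+\lambda r^2)$ in Lemma~\ref{lem:mono} sum over $I$ to at most $Cr_0^{-1/2}$.

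\smallskip\noindent\textbf{Step 1: flat scales have slope close to $\alpha$.}
Each $s$ in the compact set $\{s\in[1/M',M']:|s-\alpha|\ge\delta_2\}$ has a number $\delta(s)$ from Lemma~\ref{lem:young}. Cover this set by finitely many intervals with centers $s_i$ and radii $\delta(s_i)/(4\sqrt d)$. Suppose that $\mathcal H_{r_0}$ holds and that $r\in I$ is $\delta_3$-flat with $|a(r)-\alpha|\ge\delta_2$. If $\delta_3$ is small enough, Lemma~\ref{lem:uniform} shows that the event of Lemma~\ref{lem:young} occurs for some $s_i$ and $\ell=\lfloor r/(8d)\rfloor$. These events have probabilities summable in $\ell$. So for large $r_0$, outside a further event of probability $\epsilon$, the event $\mathcal H_{r_0}$ holds and every $\delta_3$-flat $r\in I$ has $|a(r)-\alpha|\le\delta_2$.

\smallskip\noindent\textbf{Step 2: all intermediate scales have slope close to $\alpha$.}
By Lemma~\ref{lem:mono}(2) and \eqref{eq:bounded}, the number of scales in $I$ that are not $\delta_3$-flat is at most some $j_0=j_0(\delta_3,M')$. Let $I'$ be obtained from $I$ by removing its $j_0+1$ smallest and $j_0+1$ largest elements. Each $r\in I'$ lies between two $\delta_3$-flat scales of $I$. By Step~1 and Lemma~\ref{lem:mono}(1), we have $|a(r)-\alpha|\le2\delta_2$ on $I'$ when $r_0$ is large.

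\smallskip\noindent\textbf{Step 3: all intermediate scales are flat.}
If $r$ and $r/4$ belong to $I'$, then $a(r/4)\ge(1-C\delta_2)a(r)$. Choose $\delta_2\le\delta_1$ with $C\delta_2<\kappa(\delta_1)/2$. By Lemma~\ref{lem:mono}(2), $r$ is then $\delta_1$-flat. Lemma~\ref{lem:uniform} gives
\[
|u(x)-\alpha x_+|\le C\delta_1^{1/(d+1)}r\qquad\text{on }B(0;r/4).
\]
If $L$ is large, each $x$ with $L\le|x|\le\varrho/L$ satisfies $r/16\le|x|<r/4$ for such an $r$. Taking $16C\delta_1^{1/(d+1)}\le\delta$ completes the proof.\qed

\section{Proof of Theorem~\ref{thm:bessel}}\label{sec:bessel}

Both parts follow from one deterministic statement.

\begin{lemma}\label{lem:bessel}
Let $n_k\to\infty$, let $r_k=\sqrt{n_k/d}$, and let $\Lambda_k\le1$ satisfy $n_k(1-\Lambda_k)\to0$. Let $u_k\ge0$ satisfy $Pu_k=\Lambda_ku_k$ on $\{u_k>0\}$, and let $\bQ^k$ be the law of the associated Doob transform started at $0$. Suppose that for some $L,M$ and $\eta$,
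\[
u_k(0)\ge1/M,\qquad u_k\le\eta\,u_k(0)\ \text{ on }\Wi_L,
\]
and that $r_k^{-1}\max_{|x|\le mr_k}|u_k(x)-\alpha x_+|\to0$ for every $m$. Then for every bounded Lipschitz function $F$ on $C([0,1],\R^d)$,
\[
\limsup_{k\to\infty}\big|\bQ^k[F(X^{(n_k)})]-E[F(X)]\big|\le4\eta\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Up to a bounded stopping time $\tau$, the chain has density $\Lambda^{-\tau}u(S_\tau)/u(S_0)$ with respect to the walk killed on $\{u=0\}$.

Suppose first that the chain starts at $x$, with $x/r$ converging to a point $\bar x$ of the open half-space $\{\ip\cdot\be>0\}$. Consider rescaled paths that stay in a compact subset of this half-space. They meet no zero of $u$, and on them the density at time $n$ is $(S_n)_+/x_++o(1)$, uniformly. By Donsker's theorem, the rescaled chain on such paths converges to Brownian motion $B$ weighted by $(B_1)_+/\bar x_+$. This weight has total mass one on the paths that stay in the half-space, so no mass is lost. The limit is the process $X$ started at $\bar x$.

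It remains to control the entrance from the origin. Fix $\epsilon>0$ and $m\ge1$. Let $R=\epsilon r$, $t=\lceil mR^2\rceil$, $\sigma=\tau_{B(0;R)^c}$ and $\tau=\tau_{\Wi_L}$. Summing \eqref{eq:ruin} over dyadic radii gives
\[
\bE[\sigma\wedge\tau]=\bE|S_{\sigma\wedge\tau}|^2\le C_LR .
\]
For large $k$ we have $\Lambda^{-t}\le2$, and $u(x)\le\alpha(x_++R/m)$ for $|x|\le R+1$. The density formula and \eqref{eq:ruin} give
\begin{gather*}
\bQ(\tau\le t)\le2\eta,\qquad
\bQ(\sigma\wedge\tau>t)\le CMR\cdot\frac{C_LR}{t}\le\frac{C_{L,M}}m,\\
\bQ\big(\sigma\le t,\ \sigma<\tau,\ (S_\sigma)_+<R/m\big)\le CM\frac Rm\cdot\frac{C_L}R\le\frac{C_{L,M}}m .
\end{gather*}
So with probability at least $1-2\eta-C_{L,M}/m$, we have $\sigma\le t$ and $(S_\sigma)_+\ge\epsilon r/m$. Until time $\sigma$, the chain stays within distance $\epsilon r+1$ of the origin. After time $\sigma$, the previous paragraph applies. The law of $X$ is continuous in its starting point, up to the boundary of the half-space. Let $\epsilon\to0$ and then $m\to\infty$.
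\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
For part~1, Proposition~\ref{prop:reduce} allows us to replace the walk by the chain $\bQ_0$ in an environment with law $\hmu$. Let $r=\sqrt{n_N/d}$, so that $1\ll r\ll\varrho$. By Proposition~\ref{prop:slope} and Corollary~\ref{cor:linear}, $r^{-1}\max_{|x|\le mr}|u(x)-\alpha x_+|\to0$ in probability for every $m$. Hence there is a sequence $\delta_N\to0$ such that, with probability tending to one, this quantity with $m=1/\delta_N$ is at most $\delta_N$. Lemma~\ref{lem:bessel} applies along every sequence of environments that satisfy this bound, $\Ai_L$ and $u(0)\ge1/M$, with $\eta=1/L$. Let $L,M\to\infty$ and use Propositions~\ref{prop:wall} and~\ref{prop:attach}.

Part~2 follows from Theorem~\ref{thm:local}(1), which is proved below, and Lemma~\ref{lem:bessel} with $u_k=U$ and $\Lambda_k=1$. By \eqref{eq:U}, we can take $\eta$ arbitrarily small.
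\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

By Proposition~\ref{prop:wall} and Corollary~\ref{cor:linear}, each $u(x)$ is tight. Passing to a further subsequence, we may assume that $(\Oi,S,\Ri,u)$ converges in law to $(\Oi,S,\Ri,U)$.

\smallskip\noindent\textbf{Step 1: parts 1, 2 and 4.}
Since $\Lambda\to1$, the function $U$ vanishes on $\Oi$ and is harmonic off $\Oi$. Proposition~\ref{prop:attach} gives $U(0)>0$. The two properties in \eqref{eq:U} follow from Propositions~\ref{prop:slope} and~\ref{prop:wall}, because the events there are intersections of closed conditions on finitely many values of $u$.

Let $V$ be the difference of two functions with these properties. Stopping the walk when it enters $\Oi\cup\Wi_L\cup B(0;R)^c$ and using \eqref{eq:ruin}, we get
\[
|V(x)|\le\sup_{\Wi_L}|V|+o(R)\,C_L(1+|x|)/R .
\]
Letting $R\to\infty$ and then $L\to\infty$ gives $V=0$. This proves part~1, and it shows that $U$ is a function of $\Oi$.

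Under $\bQ_0$, a path $\gamma$ of $n$ steps in $D$ has probability $(2d\Lambda)^{-n}u(\gamma_n)/u(0)$. So part~2 follows from Proposition~\ref{prop:reduce}. Under $\mu_N^h$, we can write $\Oi=\Oi'\setminus\Ri$, where $\Oi'$ has law $\P$ and is independent of $\Ri$. This passes to the limit and gives part~4.

\smallskip\noindent\textbf{Step 2: closing a finite set.}
Fix a finite set $A$. Let $D'=D\setminus A$, and define $\Lambda',\phi',u'$ accordingly. In what follows, $o(1)$ denotes a term that tends to zero in probability. Condition $\mu_N^h$ on a regular pair and on $S_{[0,N]}\subset B^+$. By \eqref{eq:kernel}, the walk avoids $A$ with probability
\begin{equation}\label{eq:avoidN}
\frac{p_N^{D'}(0,y)}{p_N^D(0,y)}=\Big(\frac{\Lambda'}\Lambda\Big)^N\frac{\phi'(0)}{\phi(0)}\frac{\phi'(y)}{\phi(y)}+o(1).
\end{equation}
By Lemma~\ref{lem:spec}(4), $N(\Lambda-\Lambda')$ is tight. The spectral gap then gives $\|\phi-\phi'\|^2\le C\varrho^2(\Lambda-\Lambda')=o(1)$.

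Let $z\in K$ and $t=\lfloor\epsilon\varrho^2\rfloor$. The walk from $z$ leaves $B^-$ by time $t$ with probability at most $C\epsilon$. So $|\phi(z)-P^t\phi(z)|\le C\epsilon\varrho^{-d/2}$, and the same holds for $\phi'$. Also $|P^t(\phi-\phi')(z)|\le Ct^{-d/4}\|\phi-\phi'\|$. It follows that $\phi'=(1+o(1))\phi$ uniformly on $K$. Moreover $(\Lambda'/\Lambda)^T=1+o(1)$. Applying \eqref{eq:stop} to $D$ and $D'$, we obtain, uniformly in $z$,
\begin{equation}\label{eq:uprime}
\phi'(z)=(1+o(1))\,\phi(z)\,\bQ_z(\tau_K<\tau_A)+O(e^{-c\varrho^{3/2}}).
\end{equation}

\smallskip\noindent\textbf{Step 3: part 3.}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:spec}(3), for all $z$ and $n\ge0$,
\begin{equation}\label{eq:late}
u(z)\,\bQ_z(n\le\tau_A<\tau_K)\le C\max_Au\cdot\bP_z(n\le\tau_A<\tau_{D^c})^{1/2}.
\end{equation}
Take first $n=0$ and $z_+\ge\varrho$. The probability on the right is then at most $C/\log\varrho$. Use this at the site with $u(z)\ge\eta_0$ provided by Lemma~\ref{lem:last}. We get $\bQ_y(\tau_A<\tau_K)=o(1)$, and so $\phi'(y)/\phi(y)=1+o(1)$ by \eqref{eq:uprime}.

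Next let $z$ be fixed. The simple random walk visits infinitely many sites of each $\Wi_L$. By \eqref{eq:behind} and part~4, it therefore hits $\Oi$ almost surely in the limiting environment. So the right-hand side of \eqref{eq:late} tends to zero in probability as $N\to\infty$ and then $n\to\infty$. With \eqref{eq:uprime}, this shows that $u'(z)$ converges, jointly with $(\Oi,u)$, to
\[
U'(z)=U(z)\,\bQ_z^U(\tau_A=\infty).
\]

Finally, compute $\ip\phi{P\phi'}$ from each of the two eigenvalue equations. This gives
\[
N(\Lambda-\Lambda')\ip\phi{\phi'}=\sum_{x\in A}u(x)\,Pu'(x).
\]
Since $\ip\phi{\phi'}=1+o(1)$, the quantity $N(\Lambda-\Lambda')$ converges to
\[
\sum_{x\in A}U(x)\,PU'(x)=\sum_{x\in A}U(x)^2\,\bQ^U_x(\tau_A^+=\infty).
\]
Thus the conditional probability \eqref{eq:avoidN} converges, jointly with $\Oi$, to the right-hand side of \eqref{eq:avoid}. Integrating against local functions of $\Oi$ proves part~3.\qed

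\begin{thebibliography}{99}

\bibitem{ASFH01} M.~Aizenman, J.~H. Schenker, R.~M. Friedrich and D.~Hundertmark. Finite-volume fractional-moment criteria for Anderson localization. \emph{Comm. Math. Phys.} 224 (2001), 219--253.

\bibitem{AC81} H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{BC18} N.~Berestycki and R.~Cerf. The random walk penalised by its range in dimensions $d\ge3$. arXiv:1811.04700.

\bibitem{Bol94} E.~Bolthausen. Localization of a two-dimensional random walk with an attractive path interaction. \emph{Ann. Probab.} 22 (1994), 875--918.

\bibitem{DFSX18} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu. Geometry of the random walk range conditioned on survival among Bernoulli obstacles. arXiv:1806.08319.

\bibitem{DFSX19} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu. Biased random walk conditioned on survival among Bernoulli obstacles: subcritical phase. \emph{Comm. Math. Phys.} 375 (2020), 2161--2195. Numbering refers to arXiv:1904.07433.

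\bibitem{DV79} M.~D. Donsker and S.~R.~S. Varadhan. On the number of distinct sites visited by a random walk. \emph{Comm. Pure Appl. Math.} 32 (1979), 721--747.

\bibitem{Fel23} W.~M. Feldman. Large scale regularity of almost minimizers of the one-phase problem in periodic media. \emph{Ars Inveniendi Analytica} (2023). arXiv:2207.12289.

\bibitem{IV12} D.~Ioffe and Y.~Velenik. Self-attractive random walks: the case of critical drifts. \emph{Comm. Math. Phys.} 313 (2012), 209--235.

\bibitem{LL10} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Pov95} T.~Povel. On weak convergence of conditional survival measure of one-dimensional Brownian motion with a drift. \emph{Ann. Appl. Probab.} 5 (1995), 222--238.

\bibitem{Pov99} T.~Povel. Confinement of Brownian motion among Poissonian obstacles in $\R^d$, $d\ge3$. \emph{Probab. Theory Related Fields} 114 (1999), 177--205.

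\bibitem{Set03} S.~Sethuraman. Conditional survival distributions of Brownian trajectories in a one dimensional Poissonian environment. \emph{Stochastic Process. Appl.} 103 (2003), 169--209.

\bibitem{Szn91} A.-S. Sznitman. On the confinement property of two-dimensional Brownian motion among Poissonian obstacles. \emph{Comm. Pure Appl. Math.} 44 (1991), 1137--1170.

\bibitem{Szn95} A.-S. Sznitman. Annealed Lyapounov exponents and large deviations in a Poissonian potential, I and II. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 28 (1995), 345--370 and 371--390.

\bibitem{Szn98} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.

\bibitem{Szn10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math. (2)} 171 (2010), 2039--2087.

\bibitem{Tei09} A.~Teixeira. Interlacement percolation on transient weighted graphs. \emph{Electron. J. Probab.} 14 (2009), 1604--1627.

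\end{thebibliography}

\end{document}
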